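# A longest-edge proof of the fine property of Whitehead's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascari proved that the core graph of a free factor, unless it has only one vertex, is shortened by a Whitehead automorphism that merely collapses some of its edges. We give a short direct proof. The vertices of the core graph are cosets, so they are also vertices of a Bass–Serre tree. Among the edges of that tree that separate them, the one indexed by the longest word determines the automorphism. The proof uses no folding sequences, Whitehead graphs or peak reduction. The same two lemmas give a short proof of Ascari's criterion for a subgroup to be a free factor.

## 1. The theorem and earlier proofs

Let $F$ be free on $x_1,\dots,x_n$. The *letters* are the elements $x_i^{\pm1}$, and $|g|$ is the length of the reduced word for $g$. Let $a$ be a letter, and let $A$ be a set of letters containing neither $a$ nor $a^{-1}$, with indicator function $\chi$. The *Whitehead automorphism* $\varphi=(A,a)$ is given on letters by
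$$\varphi(x)=a^{\chi(x)}\,x\,a^{-\chi(x^{-1})}.$$

In a *labelled graph*, each edge $u\xrightarrow{x}v$ is labelled by a letter and has an inverse $v\xrightarrow{x^{-1}}u$. An edge and its inverse are counted, and collapsed, together. Let $L(v)$ be the set of labels of the edges leaving $v$; we say that these letters *occur at* $v$. The graph is *folded* if distinct edges leaving the same vertex have distinct labels.

The *Schreier graph* of $H\le F$ has vertices $Hg$ and edges $Hg\xrightarrow{x}Hgx$. For $H$ nontrivial and finitely generated, $\operatorname{core}(H)$ is the union of the nontrivial cyclically reduced loops in this graph.

The following is the main result of [A]. It comprises Theorems 2, 4 and 5 of that paper, in the precise form of Theorems 5.7 and 5.9. All numbering refers to the 2021 arXiv version.

**Theorem A (Ascari).** *Let $H$ be a nontrivial free factor of $F$ such that $\Gamma=\operatorname{core}(H)$ has more than one vertex. There is a Whitehead automorphism $\varphi=(A,a)$ with the following properties.*

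**(a)** *Each vertex $v$ of $\Gamma$ satisfies exactly one of*
$$\text{(i) } L(v)\cap A=\emptyset,\qquad \text{(ii) } L(v)\subseteq A,\qquad \text{(iii) } a\in L(v)\subseteq A\cup\{a\}.$$
*The number $p$ of vertices of type* (iii) *is positive.*

**(b)** *The graph $\operatorname{core}(\varphi(H))$ is obtained from $\Gamma$ by collapsing the $a$-edge leaving each vertex of type* (iii)*. All other edges keep their labels and orientations. Thus $\operatorname{core}(\varphi(H))$ has $p$ fewer vertices and $p$ fewer edges than $\Gamma$.*

**(c)** *Suppose $H=\langle w\rangle$ with $w$ cyclically reduced. When $\varphi$ is applied letter by letter to the cyclic word $w$, every added letter cancels immediately. The cyclic length of $\varphi(w)$ is $|w|-p$.*

### Earlier proofs

Whitehead [Wh] proved, using 3-manifolds, that a cyclically reduced primitive word other than a letter can be shortened by a Whitehead automorphism. His key lemma finds a cut vertex in an auxiliary graph, now called the Whitehead graph. Peak reduction gives algebraic proofs of the shortening for words (Rapaport [R], Higgins–Lyndon [HL]) and for subgroups (Gersten [G]). Those results do not assert the fine properties above.

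The shortest earlier proofs of the cut-vertex lemma that I know are of two kinds.

* Wilton [Wi, Lemma 2.10] and Heusener–Weidmann [HW] examine the last fold in a Stallings folding sequence.
* Dicks [D1, D2], developing an argument of Stong [Sto], colours the Cayley tree using a cut of a Bass–Serre tree and takes a farthest two-coloured edge. He then follows words in the free factors through the Cayley tree to show that this edge yields a cut vertex.

Ascari's proof of Theorem A is the only one I know. He first adapts [HW]: he discards unused generators, builds a folding sequence, classifies its penultimate graph, and finds a cut vertex. He then chooses a component of the Whitehead graph. Finally, he computes $\operatorname{core}(\varphi(H))$ by subdividing, folding and pruning, through several case analyses [A, 5.3–5.9].

### What is new

The new step is Lemma 1. It colours the vertices of $\Gamma$ themselves, by one extremal choice in one tree, and the verification consists of multiplying by a single letter. Both colours occur by construction. Unused generators, disconnected Whitehead graphs and the position of the basepoint therefore need no treatment. A single identity, Lemma 2, then replaces the subdivision and folding analysis. The cut-vertex lemma becomes a corollary.

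The idea of combining a Bass–Serre cut with maximal word length comes from Dicks. For words, a telescoping identity like $(*)$ below appears in [D2, §4]. Looking for an edge of a finite tree on which at most one generator is defined is also familiar from the Rips machine [GLP]. No result of these papers is used.

### Background

We need two textbook facts.

**(T)** If $F=H*K$, form the graph $T$ with vertex set $(H\backslash F)\sqcup(K\backslash F)$ and, for each $g\in F$, an edge $e_g$ joining $Hg$ to $Kg$. Then $T$ is a tree [Se, §I.4.1]. This restates the normal form theorem for free products. The group $F$ acts on $T$ on the right, with $e_g\cdot f=e_{gf}$.

**(C)** The graph $\operatorname{core}(H)$ is finite, connected and folded, with all valences at least 2. The loops at any one of its vertices read a conjugate of $H$. These properties determine it up to labelled isomorphism; see [Sta]. Indeed, attaching trees to supply the missing labels turns any such graph into the Schreier graph of $H$.

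## 2. Proof of Theorem A

Suppose the vertices of a labelled graph are coloured black and white. Call a letter *shared* if it occurs both at a black vertex and at a white vertex.

**Lemma 1.** *Let $F=H*K$, and let $\Gamma$ be a finite subgraph of the Schreier graph of $H$ with at least two vertices. The vertices of $\Gamma$ can be coloured, using both colours, so that at most one letter is shared.*

*Proof.* The vertices of $\Gamma$ are cosets of $H$, so they are vertices of $T$. The set
$$S=\{g\in F : e_g \text{ separates two vertices of }\Gamma\text{ in }T\}$$
is finite and nonempty. Choose $g\in S$ of maximal length, and colour each vertex of $\Gamma$ according to its side of $e_g$.

Suppose $x$ is shared. Then $\Gamma$ has edges $u\xrightarrow{x}ux$ and $v\xrightarrow{x}vx$ such that $e_g$ separates $u$ from $v$. Hence $e_{gx}$ separates $ux$ from $vx$. So $gx\in S$, and $|gx|\le|g|$. This forces $x$ to be the inverse of the last letter of $g$. ∎

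The next lemma turns such a colouring into an automorphism.

**Lemma 2.** *Let a labelled graph be coloured so that at most one letter is shared and some edge has ends of different colours. After exchanging the colours if necessary, there is a letter $a$ such that:*

1. *no letter other than $a$ is shared;*
2. *every $a$-edge ends at a white vertex, and some $a$-edge starts at a black vertex.*

*Let $A$ be the set of letters other than $a$ that occur at black vertices, and let $\varphi=(A,a)$. Call the $a$-edges leaving black vertices, and their inverses,* special. *Put $\varepsilon=1$ on black vertices and $\varepsilon=0$ on white vertices. Then, for every path from $u$ to $v$ with label $w$,*
$$\varphi(w)=a^{\varepsilon(u)}\,w'\,a^{-\varepsilon(v)}, \tag{$*$}$$
*where $w'$ is obtained from $w$ by deleting the letters read on special edges.*

*Proof.* If there is a shared letter, call it $a$. Otherwise, let $a$ be the label of an edge with ends of different colours. In either case $a^{-1}$ is not shared, so all $a$-edges end in the same colour. Call that colour white. Then 1 and 2 hold. By 2 we have $a^{-1}\notin A$, so $\varphi$ is defined.

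Formula $(*)$ is preserved under concatenation and inversion of paths, so it suffices to check it on one edge $u\xrightarrow{x}v$. On a special $a$-edge it says $\varphi(a)=a$. By 1, a letter $y$ occurring at a vertex $t$ satisfies $\chi(y)=\varepsilon(t)$ unless $y=a$ and $t$ is black. So on a non-special edge we have $\chi(x)=\varepsilon(u)$ and $\chi(x^{-1})=\varepsilon(v)$, and $(*)$ is the definition of $\varphi(x)$. ∎

*Proof of Theorem A.* Colour $\Gamma$ by Lemma 1. Since $\Gamma$ is connected, Lemma 2 applies and gives $\varphi=(A,a)$.

**(a)** White vertices satisfy (i), and black vertices satisfy (ii) or (iii). The types are mutually exclusive because $|L(v)|\ge2$ and $a\notin A$. Type (iii) occurs by property 2.

**(b)** The edges to be collapsed are the special edges. Each has one black end and one white end. They are pairwise disjoint, because $\Gamma$ is folded and a special edge leaves its black end with label $a$ and its white end with label $a^{-1}$. Collapse them to obtain a graph $Q$.

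At a merged vertex of $Q$, the edges inherited from the black end have labels in $A$, and those inherited from the white end have labels outside $A$. There is at least one edge of each kind. Hence $Q$ is folded, with all valences at least 2.

Fix a vertex $v$ of $\Gamma$. The loops of $Q$ at the image of $v$ are the images of the loops of $\Gamma$ at $v$, and a loop labelled $w$ maps to a loop labelled $w'$. By $(*)$, we have $w'=a^{-\varepsilon(v)}\varphi(w)a^{\varepsilon(v)}$. So these loops read a conjugate of $\varphi(H)$, and $Q\cong\operatorname{core}(\varphi(H))$ by (C).

**(c)** Here $\Gamma$ is the cycle labelled $w$. The vertex between consecutive letters $y,z$ has $L(v)=\{y^{-1},z\}$, and $\varphi$ inserts $a^{-\chi(y^{-1})}a^{\chi(z)}$ there. In type (i) it inserts nothing. In type (ii) it inserts $a^{-1}a$. In type (iii) it inserts one letter, which cancels the adjacent letter on the special edge. What remains is the label of the folded cycle $Q$, a cyclically reduced word of length $|w|-p$. ∎

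**Example.** Let $F=\langle x,y\rangle$, $H=\langle x^2y\rangle$ and $K=\langle x\rangle$. The vertices $H,Hx,Hx^2$ of $\Gamma$ are all adjacent to $K$ in $T$, so $S=\{1,x,x^2\}$. The edge $e_{x^2}$ separates $Hx^2$ from the other two vertices. The shared letter is $a=x^{-1}$, the black vertex is $Hx^2$, and $A=\{y\}$. Thus $\varphi(y)=x^{-1}y$ and $\varphi(x^2y)=xy$.

**Remark (cut vertices).** The *Whitehead graph* of $\Gamma$ has the letters as vertices, and joins two distinct letters when they occur at a common vertex of $\Gamma$. In [A], a non-isolated letter $a$ is a *cut vertex* if its component either misses $a^{-1}$ or is disconnected by removing $a$. By (a), the letter $a$ is adjacent to $A$, and every path from $A$ to $a^{-1}$ passes through $a$. So $a$ is a cut vertex. This proves the cut-vertex lemma for primitive words and free factors [A, Theorems 3.5 and 5.5].

Conversely, suppose the Whitehead graph of an arbitrary core graph has a cut vertex $a$. Remove $a$, and choose a component $B$ that was adjacent to $a$ and misses $a^{-1}$. Colour $v$ black when $L(v)$ meets $B$, and white otherwise. Both colours occur, and only $a$ can be shared. Our proof of (a)–(c) used only such a colouring, so it also covers this setting, which is that of [A, Theorems 3.6 and 3.7].

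## 3. The criterion for free factors

The two lemmas also give Ascari's principal application [A, Theorem 3]. We keep his induction and, essentially, his test word. Formula $(*)$ replaces most of his case analysis.

**Theorem B (Ascari).** *Let $H\le F$ be finitely generated. If every primitive element of $H$ is primitive in $F$, then $H$ is a free factor of $F$.*

*Proof.* We use induction on the rank of $H$. Ranks 0 and 1 are trivial, so let the rank be $k+1\ge2$. The hypothesis passes to free factors of $H$ and to images of $H$ under $\operatorname{Aut}(F)$. By induction, some such image has a basis of the form $x_1,\dots,x_k,w$. Choose the image and the reduced word $w$ so that $|w|$ is minimal, and rename the image $H$.

Call the letters $x_1^{\pm1},\dots,x_k^{\pm1}$ *low*. By minimality, $w$ neither begins nor ends with a low letter. If, for some $j>k$, exactly one letter of $w$ is $x_j^{\pm1}$, then $w$ can replace $x_j$ in the basis of $F$, and we are done. Assume there is no such $j$. We will contradict minimality.

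Choose a reduced word $z$ in the low letters that begins and ends with $x_1$ and contains $s^{-1}t$ or $t^{-1}s$ for every two distinct low letters $s,t$. For $k=1$, take $z=x_1^2$. For $k\ge2$, concatenate the required pieces, inserting letters to prevent cancellation.

The word $wz$ is cyclically reduced. It is primitive in $H$, hence in $F$. Colour the cycle $C=\operatorname{core}(\langle wz\rangle)$ by Lemma 1, and let $W$ and $Z$ be its arcs labelled $w$ and $z$.

Every interior vertex of $Z$ carries an unshared low letter, and any two distinct low letters occur together at some interior vertex of $Z$. Hence all interior vertices of $Z$ have the same colour $c$, and every low letter occurs at a vertex of colour $c$.

Call an endpoint of $W$ *bad* if its colour is not $c$. The letter $x_1$ occurs at one endpoint and $x_1^{-1}$ at the other, and a bad endpoint makes the corresponding letter shared. So at most one endpoint is bad, and if one is, the shared letter is low. In particular, $W$ contains a vertex of colour $c$. It also contains all vertices of the other colour, so some edge of $W$ has ends of different colours.

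Form the disjoint union of $W$ and a single vertex $r$ of colour $c$ carrying loops labelled $x_1,\dots,x_k$. Every letter shared in this graph is shared in $C$. Apply Lemma 2 to this graph, and put
$$\psi(g)=a^{-\varepsilon(r)}\varphi(g)\,a^{\varepsilon(r)}.$$
The loops at $r$ are not special. By $(*)$, the automorphism $\psi$ fixes $x_1,\dots,x_k$, and
$$\psi(w)=a^{\alpha}w'a^{\beta},\qquad |w'|<|w|,$$
where $|\alpha|+|\beta|\le 1$ is the number of bad endpoints.

If no endpoint is bad, or if $a$ is low, then $x_1,\dots,x_k,w'$ is a basis of $\psi(H)$. This contradicts minimality.

Otherwise $a$ is not shared, so every $a$-edge is special. Then $w'$ omits all the letters $a^{\pm1}$ of $w$, and by our assumption there are at least two of them. So $|\psi(w)|\le|w|-2+1<|w|$, which again contradicts minimality. ∎
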